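\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}

\title{Recoloring triangulations with one spare color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of transforming one 4-coloring of a triangulation into another by recoloring one vertex at a time. We give a polynomial-time algorithm that finds a shortest transformation or shows that there is none. It applies to triangulations of all surfaces and, for every fixed $d$, to $(d+2)$-colorings of triangulated $d$-dimensional manifolds. This settles a problem of Ito, Iwamasa, Kobayashi, Maezawa, Nozaki, Okamoto and Ozeki. We also show that whenever a transformation exists, a quadratic number of steps suffices.
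\end{abstract}

\section{Introduction}

Let $\alpha$ and $\beta$ be (proper) $k$-colorings of a graph $G$. A \emph{recoloring sequence} from $\alpha$ to $\beta$ is a sequence of $k$-colorings of $G$ that starts with $\alpha$, ends with $\beta$, and changes the color of exactly one vertex in each step. The \textsc{$k$-Recoloring} problem asks whether such a sequence exists. We study this problem for triangulations.

The case $k=3$ is well understood. Cereceda, van den Heuvel and Johnson~\cite{chj11} gave a polynomial-time algorithm and proved that quadratically many steps always suffice, and Johnson et al.~\cite{jkkpp} showed that even a shortest sequence can be found in polynomial time. In contrast, Bonsma and Cereceda~\cite{bc} proved that for every $k\ge 4$ the problem is PSPACE-complete and shortest sequences can have superpolynomial length. For $4\le k\le 6$, it remains PSPACE-complete on planar graphs.

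Let us now turn to triangulations. Fisk~\cite{fisk} proved that any two 4-colorings of a 3-colorable triangulation of the sphere are related by Kempe changes. This is no longer true if we may only recolor single vertices. Ito et al.~\cite{ito} investigated the latter setting for $(d+1)$-colorable triangulations of the $d$-dimensional sphere with $n$ vertices, where $d\ge 2$, and obtained the following results.
\begin{itemize}
\item[(A)] They characterized the $(d+2)$-colorings that can be recolored to a $(d+1)$-coloring. This solves \textsc{$(d+2)$-Recoloring} when one of the two given colorings is of this kind.
\item[(B)] Any two colorings of this kind are joined by a sequence with $O(n^{2\lfloor (d+1)/2\rfloor})$ steps.
\item[(C)] For every fixed $d$, \textsc{$(d+3)$-Recoloring} is PSPACE-complete on these triangulations.
\end{itemize}
They left open whether \textsc{$(d+2)$-Recoloring} can be solved in polynomial time for arbitrary pairs of colorings, even for $d=2$.

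In this paper, we show that it can. Moreover, neither the topology of the sphere nor the $(d+1)$-colorability is needed, and we can find a shortest sequence. A graph is \emph{locally connected} if the neighborhood of each vertex induces a connected subgraph. Triangulations of all surfaces have this property.

\begin{theorem}\label{thm-four}
Given
\begin{itemize}
\item a locally connected graph $G$ and
\item two 4-colorings $\alpha$ and $\beta$ of $G$,
\end{itemize}
we can in polynomial time find a shortest recoloring sequence from $\alpha$ to $\beta$, or decide that there is none.
\end{theorem}

To state the general result, we need a few definitions. A \emph{$d$-complex} is a finite non-empty family of sets of size $d+1$, called \emph{facets}; their elements are its \emph{vertices}. Two vertices are \emph{neighbors} if they lie in a common facet, and a coloring of the complex must give neighbors different colors. Two facets are \emph{adjacent} if they share exactly $d$ vertices, and this defines the \emph{dual graph}. The complex is \emph{normal} if any two facets $\sigma$ and $\tau$ are joined in the dual graph by a path whose facets all contain $\sigma\cap\tau$. It is well known that every triangulation of a connected $d$-dimensional manifold is normal.

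\begin{theorem}\label{thm-main}
Let $d$ be a fixed positive integer. Given
\begin{itemize}
\item a normal $d$-complex $\Delta$ and
\item two $(d+2)$-colorings $\alpha$ and $\beta$ of $\Delta$,
\end{itemize}
we can in polynomial time find a shortest recoloring sequence from $\alpha$ to $\beta$, or decide that there is none.
\end{theorem}

The edges of a connected graph form a normal 1-complex, and thus the case $d=1$ is the result of~\cite{jkkpp}. By (C), for $d\ge 2$ the number of colors cannot be raised to $d+3$ unless $\mathrm{P}=\mathrm{PSPACE}$. The algorithm of (A) does not need the dimension to be fixed, and in its setting our decision algorithm does not need this either.

\begin{theorem}\label{thm-unbounded}
For $(d+1)$-colorable normal $d$-complexes, \textsc{$(d+2)$-Recoloring} can be solved in time polynomial in $d$ and the number of facets.
\end{theorem}

We also extend (B) to all pairs of colorings and lower the exponent to two in every dimension. The exponent two is optimal for normal $d$-complexes.

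\begin{theorem}\label{thm-diam}
For every positive integer $d$, there exists a constant $c$ with the following property. If two $(d+2)$-colorings of a normal $d$-complex with $n$ vertices are joined by a recoloring sequence, then every shortest such sequence recolors each vertex at most $cn$ times.
\end{theorem}

Our starting point is an idea of Dvo\v{r}\'ak, Moore, Seifrtov\'a and \v{S}\'amal~\cite{dmss}. They lift a 4-coloring of a 3-colorable plane triangulation to a homomorphism to the infinite triangular grid, and they obtain obstructions to precoloring extension by cancelling the backtracking segments of walks in this grid. We apply the same two operations to walks that run in time. Recoloring a vertex reflects its image over an edge of the grid. Hence, during a recoloring sequence, the image of each face walks in the dual hexagonal grid. If we label each triangle of the grid by the color that is missing on it, then the hexagonal grid becomes a cover of $K_4$. The walks can therefore be recorded and simplified in $K_4$, and in this form they make sense on any surface and in any dimension.

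The overall plan of the algorithm is due to Wrochna~\cite{wrochna}: describe a sequence by the homotopy class of one walk, restrict this class by conjugacy equations, and then look for cyclic deadlocks. He used it to reconfigure homomorphisms to graphs without 4-cycles. His theorem does not apply to $K_4$, and the hardness results of~\cite{bc} suggest that nothing similar holds for colorings of general graphs. The new point is that in a normal complex, the missing colors of facets have the rigidity that the colors of vertices lack.

We also show that all $(d+2)$-colorings of a normal $d$-complex are joined to one another only if each of them can be recolored to a $(d+1)$-coloring (Corollary~\ref{cor-mixing}). For 3-colorable triangulations of the 2-dimensional sphere, this property can be tested in linear time~\cite{ito}. We expect that other surfaces are also tractable.

\begin{conjecture}
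For every fixed surface, it can be decided in polynomial time whether any two 4-colorings of a given triangulation of this surface are joined by a recoloring sequence.
\end{conjecture}

The paper is organized as follows. In Section~\ref{sec-homot}, we associate a homotopy with each recoloring sequence. In Section~\ref{sec-real}, we show that a greedy procedure decides whether a given homotopy arises in this way, and if so, finds a shortest sequence that gives rise to it. In Section~\ref{sec-choose}, we show that only polynomially many homotopies need to be tried, and we prove the theorems.

\section{Homotopies between colorings}\label{sec-homot}

From now on, $\Delta$ is a normal $d$-complex with $n$ vertices and $N$ facets, $k=d+2$, and a \emph{coloring} is a $k$-coloring. By normality, the dual graph is connected, and so is its subgraph induced by the facets containing any given vertex.

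A coloring $\alpha$ uses all colors but one on each facet $\sigma$. Let $m_\alpha(\sigma)$ denote this \emph{missing color}. Every neighbor of a vertex $v$ lies in a facet containing $v$, which gives the following fact.

\begin{observation}\label{obs-flip}
A vertex $v$ can be recolored in $\alpha$ if and only if all facets containing $v$ have the same missing color. In that case, this color is the only possible new color of $v$, and after the recoloring, the missing color of these facets is $\alpha(v)$.
\end{observation}

By a \emph{walk} we mean a walk $P=c_0c_1\ldots c_t$ in the complete graph whose vertices are the colors, and we write $|P|=t$. The walk is \emph{trivial} if $t=0$ and \emph{reduced} if $c_{i-1}\ne c_{i+1}$ for $0<i<t$. Repeatedly replacing segments $cc'c$ by $c$ turns any walk into a reduced one, its \emph{retract}, which does not depend on the order of the replacements (see e.g.~\cite[Section~4]{dmss}). If $P'$ starts where $P$ ends, then $PP'$ denotes the retract of their concatenation. The reverse of $P$ is denoted by $P^{-1}$. The product is associative, and $PP^{-1}$ is trivial.

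With the walk $P$ we associate the permutation of colors
$$\pi_P=(c_{t-1}\,c_t)\circ\cdots\circ(c_1\,c_2)\circ(c_0\,c_1).$$
It maps $c_0$ to $c_t$, it does not change when $P$ is replaced by its retract, and $\pi_{PP'}=\pi_{P'}\circ\pi_P$.

Suppose that $\varphi$ is a coloring of a single facet $\sigma$ with missing color $c_0$. We can read $P$ as a list of instructions: for $i=1,\ldots,t$, give the color $c_{i-1}$ to the vertex of $\sigma$ that currently has the color $c_i$. This turns $\varphi$ into $\pi_P\circ\varphi$. The sequence of the recolored vertices is the \emph{word} of $P$ with respect to $\varphi$. Its $i$-th and $(i+1)$-st letters are equal exactly when $c_{i-1}=c_{i+1}$. Thus, passing to the retract corresponds to cancelling pairs of equal consecutive letters.

Next, consider adjacent facets $\sigma$ and $\tau$, with $\sigma\setminus\tau=\{x\}$ and $\tau\setminus\sigma=\{y\}$. Let $\iota_{\sigma\tau}:\sigma\to\tau$ be the bijection that maps $x$ to $y$ and fixes the other vertices. For a coloring $\alpha$, let $\alpha(\sigma,\tau)$ be the walk of length at most one from $m_\alpha(\sigma)$ to $m_\alpha(\tau)$. Only two colors do not appear on $\sigma\cap\tau$, and thus there are two possibilities:
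\begin{itemize}
\item $\alpha(x)=\alpha(y)$ and $m_\alpha(\sigma)=m_\alpha(\tau)$, or
\item $\alpha(x)=m_\alpha(\tau)$ and $\alpha(y)=m_\alpha(\sigma)$.
\end{itemize}
In both cases,
\begin{equation}\label{eq-transport}
\pi_{\alpha(\sigma,\tau)}\circ\alpha=\alpha\circ\iota_{\sigma\tau}\quad\text{on $\sigma$.}
\end{equation}

A \emph{homotopy} $Q$ from a coloring $\alpha$ to a coloring $\beta$ assigns to each facet $\sigma$ a reduced walk $Q_\sigma$ from $m_\alpha(\sigma)$ to $m_\beta(\sigma)$ so that
\begin{itemize}
\item[(H1)] $\pi_{Q_\sigma}\circ\alpha=\beta$ on $\sigma$, for every facet $\sigma$, and
\item[(H2)] $Q_\sigma\,\beta(\sigma,\tau)=\alpha(\sigma,\tau)\,Q_\tau$ for all adjacent facets $\sigma$ and $\tau$.
\end{itemize}
Homotopies can be multiplied and reversed facet by facet. If $Q$ is a homotopy from $\alpha$ to $\beta$ and $Q'$ is a homotopy from $\beta$ to $\gamma$, then $QQ'$ is a homotopy from $\alpha$ to $\gamma$ and $Q^{-1}$ is a homotopy from $\beta$ to $\alpha$.

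Let $S$ be a recoloring sequence. The \emph{trace} $S_\sigma$ of a facet $\sigma$ is the walk formed by the successive missing colors of $\sigma$, with one step for each recoloring of a vertex of $\sigma$. Its word lists the vertices of $\sigma$ in the order in which $S$ recolors them. Let $[S]$ assign to each facet the retract of its trace.

\begin{lemma}\label{lemma-trace}
If $S$ is a recoloring sequence from $\alpha$ to $\beta$, then $[S]$ is a homotopy from $\alpha$ to $\beta$.
\end{lemma}
\begin{proof}
Since homotopies can be multiplied, we can assume that $S$ has just one step, which recolors a vertex $v$. The condition (H1) is clear. To verify (H2), consider adjacent facets $\sigma$ and $\tau$. If $v$ belongs to neither of them, then both traces are trivial and $\alpha(\sigma,\tau)=\beta(\sigma,\tau)$. If $v$ belongs to both, then by Observation~\ref{obs-flip} the traces are equal and the walks $\alpha(\sigma,\tau)$ and $\beta(\sigma,\tau)$ are trivial.

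By symmetry, it remains to consider the case $v\in\sigma\setminus\tau$. Then $S_\tau$ is trivial, and $S_\sigma$ is the step from $m_\alpha(\sigma)$ to $\alpha(v)$. If $\alpha(v)=m_\alpha(\tau)$, then $S_\sigma=\alpha(\sigma,\tau)$ and $\beta(\sigma,\tau)$ is trivial. Otherwise $m_\alpha(\sigma)=m_\alpha(\tau)$, and thus $\alpha(\sigma,\tau)$ is trivial and $\beta(\sigma,\tau)=S_\sigma^{-1}$. In both cases, (H2) holds.
\end{proof}

For a homotopy $Q$ from $\alpha$ to $\beta$, let $w_\sigma(Q)$ be the word of $Q_\sigma$ with respect to the restriction of $\alpha$ to $\sigma$. The words of adjacent facets are almost the same.

\begin{observation}\label{obs-words}
Let $Q$ be a homotopy from $\alpha$ to $\beta$, and let $\sigma$ and $\tau$ be adjacent facets with $\sigma\setminus\tau=\{x\}$ and $\tau\setminus\sigma=\{y\}$. Then $w_\tau(Q)$ is obtained from $w_\sigma(Q)$ by replacing each $x$ by $y$, prepending $y$ if $m_\alpha(\sigma)\neq m_\alpha(\tau)$, appending $y$ if $m_\beta(\sigma)\neq m_\beta(\tau)$, and cancelling pairs $yy$ at the ends of the word.
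\end{observation}
\begin{proof}
By (H2), $Q_\tau$ is the retract of the concatenation of $\alpha(\tau,\sigma)$, $Q_\sigma$ and $\beta(\sigma,\tau)$. Let us follow this concatenation on $\tau$, starting from $\alpha$. The first part, if non-trivial, recolors $y$, and by \eqref{eq-transport} it results in the coloring $\alpha\circ\iota_{\tau\sigma}$. Hence, the second part contributes the word $w_\sigma(Q)$ with $x$ replaced by $y$, and it results in the coloring $\beta\circ\iota_{\tau\sigma}$. The last part, if non-trivial, recolors the vertex of color $m_\beta(\tau)=\beta(x)$, which is $y$. Since $w_\sigma(Q)$ has no equal consecutive letters, every cancellation involves one of the added letters.
\end{proof}

In particular, a vertex $v\in\sigma\cap\tau$ appears equally often in both words. As the facets containing $v$ induce a connected subgraph of the dual graph, the number of appearances of $v$ in $w_\sigma(Q)$ is the same for all facets $\sigma$ containing $v$. We denote it by $n_v(Q)$, and we let $\|Q\|=\sum_v n_v(Q)$. Note that every recoloring sequence $S$ with $[S]=Q$ recolors $v$ at least $n_v(Q)$ times.

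\section{Realizable homotopies}\label{sec-real}

A homotopy $Q$ from $\alpha$ to $\beta$ is \emph{realizable} if $Q=[S]$ for some recoloring sequence $S$ from $\alpha$ to $\beta$. Let us first show that backtracking is never useful, and so the lower bound $n_v(Q)$ can be attained for all vertices at once.

\begin{lemma}\label{lemma-tight}
If $Q$ is a realizable homotopy, then there exists a recoloring sequence $S$ with $[S]=Q$ whose traces are all reduced. This sequence recolors each vertex $v$ exactly $n_v(Q)$ times.
\end{lemma}
\begin{proof}
Let $S=\alpha_0,\ldots,\alpha_t$ be a shortest sequence with $[S]=Q$, and let $v_i$ be the vertex on which $\alpha_{i-1}$ and $\alpha_i$ differ. Suppose for a contradiction that some trace is not reduced. Then there exist indices $i<j$ and a facet $\sigma$ such that $v_i=v_j\in\sigma$ and $v_{i+1},\ldots,v_{j-1}\notin\sigma$. Choose them with $j-i$ minimum, and let $v=v_i$ and $S'=\alpha_i,\ldots,\alpha_{j-1}$. By the minimality of $j-i$, all traces of $S'$ are reduced.

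The vertex $v$ can be recolored in both $\alpha_i$ and $\alpha_{j-1}$. By Observation~\ref{obs-flip}, in each of these colorings all facets containing $v$ have the same missing color. Thus, for adjacent facets $\tau$ and $\tau'$ containing $v$, the condition (H2) for $[S']$ states that $S'_\tau=S'_{\tau'}$. The trace $S'_\sigma$ is trivial, and by normality it follows that $S'_\tau$ is trivial for every facet $\tau$ containing $v$.

Therefore, $S'$ recolors neither $v$ nor any of its neighbors, and the $j$-th step returns $v$ to the color $\alpha_{i-1}(v)$. We can thus omit the $i$-th and $j$-th steps and let $v$ keep this color in between. The traces of the facets containing $v$ lose a segment of the form $cc'c$ in favor of $c$, and the other traces are unchanged. We obtain a shorter sequence with the same homotopy, which is a contradiction.
\end{proof}

Let $Q$ be a homotopy from $\alpha$ to $\beta$. A vertex $v$ is \emph{ready} for $Q$ if $v$ is the first letter of $w_\sigma(Q)$ for every facet $\sigma$ containing $v$.

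\begin{lemma}\label{lemma-ready}
Let $Q$ be a homotopy from $\alpha$ to $\beta$.
\begin{itemize}
\item[(a)] If $v$ is ready for $Q$, then $v$ can be recolored in $\alpha$. Deleting the first step of $Q_\sigma$ for each facet $\sigma$ containing $v$ gives a homotopy $Q'$ from the resulting coloring to $\beta$. Moreover, $\|Q'\|=\|Q\|-1$, and $Q'$ is realizable if and only if $Q$ is.
\item[(b)] If $Q$ is realizable and $\|Q\|>0$, then some vertex is ready for $Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $v$ is ready, and let $\sigma$ and $\tau$ be adjacent facets containing $v$. If $m_\alpha(\sigma)\ne m_\alpha(\tau)$, then by Observation~\ref{obs-words} the word $w_\tau(Q)$ starts with the vertex of $\tau\setminus\sigma$ rather than with $v$, which is a contradiction. By normality, all facets containing $v$ have the same missing color, and thus $v$ can be recolored. If $E$ is the sequence consisting of this one step, then $Q'=[E]^{-1}Q$. Hence $Q'$ is a homotopy, and we can pass between realizations of $Q$ and $Q'$ by prepending $E$ or its reverse. This proves (a).

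For (b), the first vertex recolored by the sequence from Lemma~\ref{lemma-tight} is ready.
\end{proof}

Thus, we can keep recoloring ready vertices in any order, and we reach a homotopy with only trivial walks if and only if $Q$ is realizable.

\begin{corollary}\label{cor-greedy}
Given a homotopy $Q$, we can decide whether it is realizable, and if so, find a recoloring sequence $S$ with $[S]=Q$ and with exactly $\|Q\|$ steps, in time polynomial in $d$, $N$ and $\|Q\|$.
\end{corollary}

Not every homotopy is realizable. Consider the plane triangulation consisting of a 6-cycle $v_1\ldots v_6$ and two vertices of color $3$ adjacent to all its vertices. Let $\alpha(v_i)=i\bmod 3$ and $\beta(v_i)=(i+1)\bmod 3$. The walks with the word $v_{i+1}v_i$ on both faces incident with the edge $v_iv_{i+1}$ form a homotopy from $\alpha$ to $\beta$. However, each $v_i$ has to wait for $v_{i+1}$, and no vertex is ready.

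We need one more property of realizable homotopies.

\begin{lemma}\label{lemma-segment}
Let $Q$ be a realizable homotopy from $\alpha$ to $\beta$, and let $P$ be a homotopy such that either
\begin{itemize}
\item $P$ starts in $\alpha$ and $P_\sigma$ is an initial segment of $Q_\sigma$ for every facet $\sigma$, or
\item $P$ ends in $\beta$ and $P_\sigma$ is a final segment of $Q_\sigma$ for every facet $\sigma$.
\end{itemize}
Then $P$ is realizable and $n_v(P)\le n_v(Q)$ for every vertex $v$. If one of the segments is proper, then $\|P\|<\|Q\|$.
\end{lemma}
\begin{proof}
By reversing both homotopies if necessary, we can assume that the first case holds. Then $w_\sigma(P)$ is a prefix of $w_\sigma(Q)$ for every $\sigma$, which gives the inequalities.

We prove that $P$ is realizable by induction on $\|P\|$. The case $\|P\|=0$ is trivial. Otherwise, let $S$ be the sequence obtained for $Q$ in Lemma~\ref{lemma-tight}. Among the vertices $v$ with $n_v(P)>0$, choose the one that $S$ recolors first. Consider a facet $\sigma$ containing $v$. The word $w_\sigma(P)$ contains $v$, and thus it has a first letter $u$. Then $n_u(P)>0$. Moreover, $u$ is the first letter of $w_\sigma(Q)$, that is, the first vertex of $\sigma$ recolored by $S$. By the choice of $v$, we have $u=v$.

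Hence, $v$ is ready for both $P$ and $Q$. The homotopies $P'$ and $Q'$ from Lemma~\ref{lemma-ready}(a) satisfy the assumptions of the lemma. By the induction hypothesis $P'$ is realizable, and so is $P$.
\end{proof}

\section{Choosing the homotopy}\label{sec-choose}

There can be infinitely many homotopies from $\alpha$ to $\beta$, and we now determine which of them matter. A recoloring sequence $S$ from $\alpha$ to $\beta$ is \emph{minimal} if no shorter sequence from $\alpha$ to $\beta$ recolors each vertex at most as many times as $S$ does. Every shortest sequence is minimal. By Lemma~\ref{lemma-tight}, all traces of a minimal sequence are reduced.

Fix a facet $o$ and a breadth-first search tree of the dual graph rooted in $o$. Let $r$ be the depth of this tree and let $\ell=2r+1$. For a facet $\sigma$, let $o=\sigma_0,\ldots,\sigma_t=\sigma$ be the path to $\sigma$ in this tree and let
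$$A_\sigma=\alpha(\sigma_0,\sigma_1)\cdots\alpha(\sigma_{t-1},\sigma_t),$$
where $A_o$ is the trivial walk at $m_\alpha(o)$. For an ordered pair $e=(\sigma,\tau)$ of adjacent facets, let
$$a_e=A_\sigma\,\alpha(\sigma,\tau)\,A_\tau^{-1}.$$
Define $B_\sigma$ and $b_e$ in the same way for $\beta$. Note that $|A_\sigma|,|B_\sigma|\le r$ and $|a_e|,|b_e|\le\ell$. A reduced walk $X$ from $m_\alpha(o)$ to $m_\beta(o)$ is \emph{admissible} if $\pi_X\circ\alpha=\beta$ on $o$ and
$$a_eX=Xb_e\quad\text{for every $e$.}$$

\begin{lemma}\label{lemma-adm}
If $Q$ is a homotopy from $\alpha$ to $\beta$, then $X=Q_o$ is admissible and
\begin{equation}\label{eq-det}
Q_\sigma=A_\sigma^{-1}XB_\sigma\quad\text{for every facet $\sigma$.}
\end{equation}
Conversely, for every admissible walk $X$, the formula \eqref{eq-det} defines a homotopy from $\alpha$ to $\beta$.
\end{lemma}
\begin{proof}
The condition (H2) for the edges of the search tree is equivalent to \eqref{eq-det}. After substituting \eqref{eq-det}, the condition (H2) for $e=(\sigma,\tau)$ becomes $Xb_e=a_eX$. It remains to show that in the presence of (H2), the condition (H1) for a facet $\sigma$ implies (H1) for each adjacent facet $\tau$. We have $Q_\tau=\alpha(\tau,\sigma)\,Q_\sigma\,\beta(\sigma,\tau)$, and thus using \eqref{eq-transport} twice, on $\tau$ we get
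$$\pi_{Q_\tau}\circ\alpha=\pi_{\beta(\sigma,\tau)}\circ\pi_{Q_\sigma}\circ\alpha\circ\iota_{\tau\sigma}=\pi_{\beta(\sigma,\tau)}\circ\beta\circ\iota_{\tau\sigma}=\beta.\qedhere$$
\end{proof}

It is convenient to view these walks in the universal cover of the complete graph. Let $\TT$ be the infinite tree whose \emph{nodes} are the reduced walks starting in $m_\alpha(o)$, two nodes being adjacent if one extends the other by one step. Its \emph{root} is the trivial walk. We \emph{project} each node to its last color. The path in $\TT$ from a node $Y$ to a node $Y'$ then projects to the walk $Y^{-1}Y'$. For a homotopy $Q$ from $\alpha$ to $\beta$ with $Q_o=X$, let $\Pi_\sigma$ be the path in $\TT$ from $A_\sigma$ to $XB_\sigma$. By \eqref{eq-det}, it projects to $Q_\sigma$.

We say that $\alpha$ is \emph{flat} if all the walks $a_e$ are trivial. By Lemma~\ref{lemma-adm}, if there is a homotopy from $\alpha$ to $\beta$, then either both colorings are flat or neither is. Let us first deal with the flat case. Here $A_\tau=A_\sigma\,\alpha(\sigma,\tau)$ for all adjacent facets $\sigma$ and $\tau$, and so adjacent facets correspond to equal or adjacent nodes of $\TT$.

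\begin{lemma}\label{lemma-flat}
Every homotopy starting in a flat coloring is realizable.
\end{lemma}
\begin{proof}
Recoloring preserves flatness. Thus, by Lemma~\ref{lemma-ready}(a), it suffices to show that if $\alpha$ is flat and $Q$ is a homotopy from $\alpha$ with $\|Q\|>0$, then some vertex is ready.

For a facet $\sigma$ such that $Q_\sigma$ is non-trivial, delete the first edge of $\Pi_\sigma$ from $\TT$, and let $\TT_\sigma$ be the component containing $A_\sigma$. Choose $\sigma$ so that the number of facets $\rho$ with $A_\rho\in\TT_\sigma$ is minimum. Let $v$ be the first letter of $w_\sigma(Q)$. Consider a facet $\tau$ that is adjacent to $\sigma$ and contains $v$, and let $\tau\setminus\sigma=\{y\}$.

Suppose that $m_\alpha(\tau)\neq m_\alpha(\sigma)$. By Observation~\ref{obs-words}, the word $w_\tau(Q)$ starts with $yv$. Hence, $\Pi_\tau$ first goes from $A_\tau$ to $A_\sigma$ and then follows the first edge of $\Pi_\sigma$. Consequently $\TT_\tau\subseteq\TT_\sigma$ and $A_\sigma\notin\TT_\tau$, contradicting the choice of $\sigma$.

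Therefore $m_\alpha(\tau)=m_\alpha(\sigma)$. Then $A_\tau=A_\sigma$, and by Observation~\ref{obs-words} the word $w_\tau(Q)$ starts with $v$. It follows that $\Pi_\tau$ and $\Pi_\sigma$ have the same first edge, and we can repeat the argument with $\tau$ in place of $\sigma$. By normality, we reach all facets containing $v$, and thus $v$ is ready.
\end{proof}

The following consequence shows that for the triangulations considered in~\cite{ito}, the flat colorings are exactly those from (A).

\begin{corollary}\label{cor-flat}
Any two flat colorings are joined by a recoloring sequence. A coloring is flat if and only if it can be recolored to a coloring that uses only $k-1$ colors.
\end{corollary}
\begin{proof}
Let $\alpha$ and $\beta$ be flat. Using the spare color, any coloring of the single facet $o$ can be changed to any other one. Hence, there is a reduced walk $X$ from $m_\alpha(o)$ with $\pi_X\circ\alpha=\beta$ on $o$. This walk is admissible, and Lemmas~\ref{lemma-adm} and~\ref{lemma-flat} give the first claim.

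A coloring with $k-1$ colors is clearly flat, and so is every coloring that can be recolored to it. Conversely, if $\alpha$ is flat, then color each facet $\sigma$ by $\pi_{A_\sigma}^{-1}\circ\alpha$. By \eqref{eq-transport}, the colorings of adjacent facets agree on the common vertices. By normality, they combine to a coloring of $\Delta$, and this coloring avoids the color $m_\alpha(o)$. By the first claim, $\alpha$ can be recolored to it.
\end{proof}

\begin{lemma}\label{lemma-flatlist}
If $\alpha$ is flat and $S$ is a minimal sequence from $\alpha$ to $\beta$, then $[S]_o=A_\sigma MB_\tau^{-1}$ for some facets $\sigma$ and $\tau$ and a reduced walk $M$ of length less than $k!$.
\end{lemma}
\begin{proof}
Let $Q=[S]$ and $X=Q_o$. Both colorings are flat and the dual graph is connected. Hence, as $\rho$ ranges over the facets, the nodes $A_\rho$ form a subtree of $\TT$, and so do the nodes $XB_\rho$. If these subtrees intersect, then $A_\sigma=XB_\tau$ for some $\sigma$ and $\tau$, and we can let $M$ be trivial. Otherwise, let $A_\sigma$ and $XB_\tau$ be the ends of the shortest path between the subtrees, and let $M=A_\sigma^{-1}XB_\tau$ be its projection. Every path $\Pi_\rho$ contains this path. Thus, each $Q_\rho$ is the concatenation of $A_\rho^{-1}A_\sigma$, $M$ and $B_\tau^{-1}B_\rho$, with no cancellation.

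Suppose that $|M|\ge k!$. Then two initial segments of $M$ have the same permutation, and so $M$ has a non-trivial segment $Z$ such that $\pi_Z$ is the identity. In particular, $Z$ ends in its first color. Let $M'$ be obtained from $M$ by cutting out $Z$. The walk $X'=A_\sigma M'B_\tau^{-1}$ satisfies $\pi_{X'}=\pi_X$, and thus it is admissible. Let $Q'$ be its homotopy. Since $\pi_Z$ is the identity, each word $w_\rho(Q')$ is obtained from $w_\rho(Q)$ by deleting the letters corresponding to $Z$ and cancelling. Hence $n_v(Q')\le n_v(Q)$ for every $v$, and $\|Q'\|<\|Q\|$. By Lemmas~\ref{lemma-flat} and~\ref{lemma-tight}, this contradicts the minimality of $S$.
\end{proof}

Let us now consider colorings that are not flat. The reduced walks that start and end in $m_\alpha(o)$ form a group, which acts on $\TT$ by multiplication from the left. The action preserves the projection. Hence, a non-trivial element $a$ reverses no edge of $\TT$, and clearly it fixes no node. By a standard property of automorphisms of trees~\cite[Section~I.6.4]{serre}, there is a two-way infinite path $L$, the \emph{axis} of $a$, which $a$ shifts along itself by some distance $s\ge 1$. Moreover, if $Y$ is the node of $L$ nearest to a node $X$, then the path from $X$ to $aX$ passes through $Y$ and then through $aY$, and
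\begin{equation}\label{eq-axis}
\dist(X,aX)=s+2\dist(X,L).
\end{equation}

The next lemma is the main step. It shows that a minimal sequence cannot travel far along an axis, since we could otherwise skip one period.

\begin{lemma}\label{lemma-bound}
Suppose that $a=a_e$ is non-trivial, and let $j$ be the order of the permutation $\pi_a$. If $S$ is a minimal sequence from $\alpha$ to $\beta$, then $|[S]_o|<(j+8)\ell$.
\end{lemma}
\begin{proof}
Let $Q=[S]$ and $X=Q_o$, and suppose for a contradiction that $|X|\ge(j+8)\ell$. Recall that $\Pi_o$ is the path from the root to $X$.

We first claim that $a$ commutes with $a_f$ for every pair $f$ of adjacent facets. We can assume that $a_f$ is non-trivial. It moves the root by $|a_f|\le\ell$, and it moves $X$ by $|X^{-1}a_fX|=|b_f|\le\ell$. By \eqref{eq-axis}, $a_f$ shifts its axis by at most $\ell$, and both ends of $\Pi_o$ are at distance at most $\ell/2$ from this axis. Hence, the axis contains all nodes of $\Pi_o$ at distance at least $\ell/2$ from both ends. The same holds for $a$. Let $Y$ be a node of $\Pi_o$ at distance at least $4\ell$ from both ends. Within distance $2\ell$ from $Y$, both $a$ and $a_f$ act on the nodes of $\Pi_o$ as shifts by at most $\ell$. Thus $aa_fY=a_faY$, and the claim follows by cancelling $Y$.

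Let $L$ be the axis of $a$. Let $z$ be the one of $a^j$ and $a^{-j}$ that shifts $L$ in the direction in which $\Pi_o$ traverses it, and let $p$ be the length of this shift, so that $1\le p\le j\ell$. The permutation $\pi_z$ is the identity and $z$ commutes with all the walks $a_f$. Therefore $z^{-1}X$ is admissible. Let $Q'$ be its homotopy.

Number the nodes of $L$ by consecutive integers so that $z$ adds $p$ and the node nearest to the root has number $0$. For a node $Y$ of $\TT$, let $h(Y)$ be the number of the node of $L$ nearest to $Y$. The values of $h$ on adjacent nodes differ by at most one. We have $h(X)\ge|X|-\ell\ge(j+7)\ell$, and thus for every facet $\sigma$,
\begin{equation}\label{eq-ends}
h(A_\sigma)\le r\quad\text{and}\quad h(XB_\sigma)\ge(j+7)\ell-r>3r+1+p.
\end{equation}
The path $\Pi_\sigma$ goes from $A_\sigma$ to $L$, follows $L$ from the number $h(A_\sigma)$ to the number $h(XB_\sigma)$, and then leaves for $XB_\sigma$. The value of $h$ is constant on the first and on the last of these three parts.

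The traces of $S$ are reduced, and so we can view $S$ as moving each facet $\sigma$ forward along $\Pi_\sigma$. Let $S'$ be an initial part of $S$ that brings $o$ to the node of $L$ with number $2r+1$. Let $\gamma$ be the last coloring of $S'$, and let $R$ be the homotopy of the rest of $S$. After $S'$, a facet $\sigma$ is at the node $Y_\sigma=A_\sigma S'_\sigma$ of $\Pi_\sigma$, and $R_\sigma=Y_\sigma^{-1}XB_\sigma$. By \eqref{eq-det} applied to $[S']$, we have $Y_\sigma=Y_oC_\sigma$, where $C_\sigma$ is defined for $\gamma$ as $A_\sigma$ was for $\alpha$. Hence $\dist(Y_\sigma,Y_o)\le r$, and
$$r+1\le h(Y_\sigma)\le 3r+1.$$
By \eqref{eq-ends}, the node $Y_\sigma$ lies on $L$, and $zY_\sigma$ is the node of $\Pi_\sigma$ that comes $p$ steps after it.

Consider the homotopy $P=[S']^{-1}Q'$ from $\gamma$ to $\beta$. For every facet $\sigma$,
$$P_\sigma=(S'_\sigma)^{-1}A_\sigma^{-1}z^{-1}XB_\sigma=(zY_\sigma)^{-1}XB_\sigma.$$
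This is the projection of the part of $\Pi_\sigma$ from $zY_\sigma$ to its end, and so it is a proper final segment of $R_\sigma$. By Lemma~\ref{lemma-segment}, $P$ is realizable, $n_v(P)\le n_v(R)$ for every $v$, and $\|P\|<\|R\|$. The sequence $S'$ followed by the realization of $P$ from Lemma~\ref{lemma-tight} contradicts the minimality of $S$.
\end{proof}

\begin{corollary}\label{cor-list}
In the situation of Lemma~\ref{lemma-bound}, let $t=(j+9)\ell$. Then $[S]_o=YU^{-1}$, where $Y$ is an initial segment of $a^t$ or $a^{-t}$ of length less than $t$ and $U$ is an initial segment of $b_e$.
\end{corollary}
\begin{proof}
Let $X=[S]_o$ and let $Y$ be the node of the axis $L$ of $a$ nearest to $X$. The path from $X$ to $aX$ passes through $Y$ and projects to $X^{-1}aX=b_e$. Thus $U=X^{-1}Y$ is an initial segment of $b_e$. By Lemma~\ref{lemma-bound}, $|Y|\le|X|+\ell<t$. Every node of $L$ at distance less than $t$ from the root lies on the path from the root to $a^t$ or to $a^{-t}$.
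\end{proof}

We are now ready to prove the algorithmic results.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Compute the walks $A_\sigma$, $B_\sigma$, $a_e$ and $b_e$. If $\alpha$ is flat, then list all walks of the form described in Lemma~\ref{lemma-flatlist}. Otherwise, choose $e$ with $a_e$ non-trivial and list all walks of the form described in Corollary~\ref{cor-list}. Since $r<N$, $j\le k!$ and $k$ is fixed, the list consists of $O(N^2)$ walks of length $O(N)$. For each admissible walk in the list, compute its homotopy from \eqref{eq-det} and apply Corollary~\ref{cor-greedy}. Return the shortest of the sequences obtained, or report that no sequence exists if none was obtained.

If $S$ is a shortest sequence from $\alpha$ to $\beta$, then it is minimal and $[S]_o$ appears in the list. For this walk, the algorithm finds a sequence with $\|[S]\|$ steps, which is at most the number of steps of $S$.
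\end{proof}

Let us remark that the list covers all minimal sequences, not just the shortest ones. Hence, the algorithm also handles precolored vertices that may never be recolored: it suffices to discard the homotopies $Q$ with $n_v(Q)>0$ for some precolored vertex $v$.

\begin{proof}[Proof of Theorem~\ref{thm-four}]
We can treat each component separately and solve components with at most two vertices by brute force. Thus, suppose that $G$ is connected and has at least three vertices. Each edge of $G$ has an end of degree at least two, and by local connectivity, the edge lies in a triangle. The triangles of $G$ therefore form a 2-complex with the same colorings as $G$. The triangles containing a vertex $v$ correspond to the edges of the connected graph induced by the neighbors of $v$, and so they induce a connected subgraph of the dual graph. Since $G$ is connected, so is the dual graph. Distinct triangles sharing two vertices are adjacent. Hence, the complex is normal and Theorem~\ref{thm-main} applies.
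\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unbounded}]
If $\alpha$ is flat, then by Corollary~\ref{cor-flat} a sequence exists if and only if $\beta$ is flat. Otherwise, let $a=a_e$ be non-trivial. The walk $a$ is the product of the walks $\alpha(\sigma,\tau)$ along a closed walk in the dual graph starting in $o$. By \eqref{eq-transport}, we have $\pi_a\circ\alpha=\alpha\circ\iota$ on $o$, where $\iota$ is the composition of the corresponding bijections $\iota_{\sigma\tau}$. Each of these bijections preserves the colors in any $(d+1)$-coloring of $\Delta$, and thus $\iota$ is the identity. Hence $\pi_a$ fixes $k-1$ colors, and $j=1$. The list from Corollary~\ref{cor-list} then consists of $O(N^2)$ walks of length $O(N)$, with constants independent of $d$. We finish as in the proof of Theorem~\ref{thm-main}.
\end{proof}

For Theorem~\ref{thm-diam}, we use a bound that goes back to Larman~\cite{larman}, in the general form proved by Eisenbrand, H\"ahnle, Razborov and Rothvo\ss~\cite{ehrr}: the dual graph of a normal $d$-complex with $n$ vertices has diameter at most $2^dn$.

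\begin{proof}[Proof of Theorem~\ref{thm-diam}]
Let $S$ be a shortest sequence and let $Q=[S]$. By Lemmas~\ref{lemma-flatlist} and~\ref{lemma-bound}, we have $|Q_o|<(k!+8)\ell$. By Lemma~\ref{lemma-tight} and \eqref{eq-det}, a vertex $v$ contained in a facet $\sigma$ is recolored
$$n_v(Q)\le|Q_\sigma|\le|Q_o|+2r<(k!+9)(2r+1)$$
times, and $r\le 2^dn$.
\end{proof}

Quadratically many steps are sometimes necessary; for chordal graphs, this was observed by Bonamy et al.~\cite{bjlpp}. Indeed, let $\Delta$ have the facets $\{i,\ldots,i+d\}$ for $1\le i\le N$, and let $\alpha(i)=i\bmod k$ and $\beta(i)=i\bmod(k-1)$. The complex is normal and its dual graph is a path, and so both colorings are flat and are joined by a sequence. The nodes $A_\sigma$ are $N$ consecutive nodes of a path in $\TT$, while all the walks $B_\sigma$ are trivial. Hence, every homotopy $Q$ from $\alpha$ to $\beta$ satisfies $\sum_\sigma|Q_\sigma|\ge\lfloor N^2/4\rfloor$, and each step affects at most $d+1$ facets.

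Finally, let us describe the complexes in which all colorings are joined to one another. For $d=1$, the last claim of the following corollary was proved in~\cite{chj08}.

\begin{corollary}\label{cor-mixing}
Any two colorings of $\Delta$ are joined by a recoloring sequence if and only if every coloring of $\Delta$ is flat. In particular, this fails whenever $\Delta$ has chromatic number $d+2$.
\end{corollary}
\begin{proof}
By Corollary~\ref{cor-flat}, it suffices to show that a coloring $\alpha$ with a non-trivial walk $a_e$ cannot be recolored to $\theta\circ\alpha$ for every permutation $\theta$ of the colors. Let $(c_i)_{i\in\mathbb{Z}}$ be the sequence of colors along the axis of $a_e$, in the direction of the shift. It is the periodic repetition of the cyclic reduction of $a_e$, and thus up to a shift of indices, it does not change when $a_e$ is replaced by $X^{-1}a_eX$. The corresponding sequence for $\theta\circ\alpha$ is $(\theta(c_i))_{i\in\mathbb{Z}}$.

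If $\alpha$ can be recolored to $\theta\circ\alpha$ for every $\theta$, then by Lemma~\ref{lemma-adm}, for every $\theta$ there exists an integer $t$ such that $\theta(c_i)=c_{i+t}$ for all $i$. Then every color appears in the sequence, and any two permutations of the colors commute. This is a contradiction, since $k\ge 3$.
\end{proof}

\end{document}
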